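\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\EX}{EX}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Exponential growth rates]{Exponential growth rates of matroids
with no $(q^2+q+1)$-point line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cM$ be a base-$q$ exponentially dense minor-closed class of matroids
that omits the $(q^2+q+1)$-point line. Geelen and Nelson showed that, for some
integer $k\ge 0$ and all large $n$, the densest rank-$n$ matroids in $\cM$ have
exactly $\frac{q^{n+k}-1}{q-1}-q\frac{q^{2k}-1}{q^2-1}$ points, and that $k=0$
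if $\cM$ also omits the $(q^2+1)$-point line. We give a short proof of these
results, using only the Growth Rate Theorem and elementary projective geometry.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of two theorems of Geelen and Nelson~[\ref{source}] on
exponentially dense classes of matroids. Our minor-closed classes are nonempty
and closed under isomorphism. If $\elem(M)$ denotes the number of points of
$M$, then the \emph{growth rate function} of such a class $\cM$ is
\[h_{\cM}(n)=\max(\elem(M): M\in\cM,\ r(M)\le n).\]

The one result that we quote is due to Geelen, Kabell, Kung and
Whittle~[\ref{gk},\ref{gkw},\ref{gw}].

\begin{theorem}[Growth Rate Theorem]\label{grt}
If a minor-closed class $\cM$ omits some simple rank-$2$ matroid, then, for some
integer $c$, one of the following holds:
\begin{enumerate}
\item $h_{\cM}(n)\le cn$ for every $n\ge 0$;
\item every graphic matroid is in $\cM$, and $h_{\cM}(n)\le cn^2$ for every
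$n\ge 0$;
\item\label{expcase} for some prime power $q$, every $\GF(q)$-representable
matroid is in $\cM$, and $h_{\cM}(n)\le cq^n$ for every $n\ge 0$.
\end{enumerate}
\end{theorem}

A class as in (\ref{expcase}) is \emph{base-$q$ exponentially dense}. These are
the two theorems of [\ref{source}]:

\begin{theorem}\label{mainA}
If $\cM$ is a base-$q$ exponentially dense minor-closed class that omits
$U_{2,q^2+1}$, then $h_{\cM}(n)=\frac{q^n-1}{q-1}$ for all but finitely many
$n$.
\end{theorem}

\begin{theorem}\label{mainB}
If $\cM$ is a base-$q$ exponentially dense minor-closed class that omits
$U_{2,q^2+q+1}$, then, for some integer $k\ge 0$,
\[h_{\cM}(n)=\frac{q^{n+k}-1}{q-1}-q\,\frac{q^{2k}-1}{q^2-1}\]
for all but finitely many $n$.
\end{theorem}

Theorem~\ref{mainA} is essentially contained in the earlier paper~[\ref{line}],
and the $\GF(q^2)$-representable case of Theorem~\ref{mainB} is due to
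Nelson~[\ref{sqf}]. Nelson~[\ref{denser}] later gave a short proof of a result
that implies Theorem~\ref{mainA}. Geelen and Nelson~[\ref{densest}] went on to
show that every base-$q$ exponentially dense class eventually has growth rate
$\frac{q^{n+k}-1}{q-1}-qd$, for some $k\ge0$ and
$0\le d\le\frac{q^{2k}-1}{q^2-1}$. Both of these later papers depend on the
density Hales--Jewett theorem, through its matroid version~[\ref{dhj}]; we do
not use it.

We keep the framework of [\ref{source},\ref{sqf}]: pass to a weakly round
matroid, contract onto a projective geometry, and look for a matching there.
Two changes shorten the argument.

First, if $f_k(n)$ is the expression in Theorem~\ref{mainB}, then
\[f_k(n)=1+q^2f_{k-1}(n-1).\]
This lets us treat matroids spanned by a projective geometry by induction on
$k$, contracting one point at a time. The induction replaces the matching
theorem, the density theorem for projections, and the line-counting arguments
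of~[\ref{source}].

Second, we make no attempt to stay dense while contracting onto a geometry. If
density is lost, then we gain an element that lies on unusually many or
unusually long lines. We keep that element and start again, and this can happen
only a bounded number of times. This replaces the construction of many mutually
skew geometries in~[\ref{source}].

Several of our lemmas are versions of lemmas in [\ref{source}]. We identify them
as they arise, using the numbering of the arXiv version, and prove each in full.

\section{Preliminaries}

Undefined notation is as in Oxley~[\ref{oxley}]. Sets $X$ and $Y$ are
\emph{skew} in $M$ if $r_M(X\cup Y)=r_M(X)+r_M(Y)$, and $\EX(N)$ is the class of
matroids without an $N$-minor. The prime power $q$ is fixed throughout. For
integers $k,n\ge 0$, let
\[f_k(n)=\frac{q^{n+k}-1}{q-1}-q\,\frac{q^{2k}-1}{q^2-1}
\quad\text{and}\quad
c_k=(q^2-q)\frac{q^{2k}-1}{q^2-1}.\]
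Thus $f_0(n)=|\PG(n-1,q)|$ and $c_0=0$. For $n\ge 1$, direct substitution gives
\begin{equation}\label{rankrec}
f_k(n)=1+qf_k(n-1)+c_k,
\end{equation}
and, if also $k\ge 1$,
\begin{equation}\label{krec}
f_k(n)=1+q^2f_{k-1}(n-1)\quad\text{and}\quad c_k=q^2-q+q^2c_{k-1}.
\end{equation}

Following [\ref{source}], we call $M$ \emph{$k$-overfull} if
$\elem(M)>f_k(r(M))$. The \emph{excess} of a line $L$ of $M$ is
$\max(0,\elem(M|L)-q-1)$. For a nonloop $e$, let $\delta_M(e)$ be the total
excess of the lines through $e$; we call $e$ \emph{$k$-rich} if
$\delta_M(e)>c_k$. These notions are unaffected by simplification, and an
element that is $k$-rich in a restriction of $M$ is $k$-rich in $M$. The first
part of the next lemma is a form of [\ref{source}, Lemma~9.1].

\begin{lemma}\label{rich}
Let $e$ be a nonloop of a matroid $M$.
\begin{enumerate}[(i)]
\item If $M$ is $k$-overfull and $M\con e$ is not, then $e$ is $k$-rich in $M$.
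\item If $e$ is $k$-rich in $M$, then it is $k$-rich in a restriction of $M$ of
rank at most $c_k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the lines through $e$ gives
$\elem(M)\le 1+q\elem(M\con e)+\delta_M(e)$, so (i) follows from
(\ref{rankrec}). For (ii), restrict to the union of at most $c_k+1$ lines
through $e$ whose total excess exceeds $c_k$.
\end{proof}

The following lemma, together with (\ref{krec}), drives our induction.

\begin{lemma}\label{step}
Let $w$ be an element of a simple matroid $M$. If each line through $w$ has at
most $q^2+1$ points, then $\elem(M)\le 1+q^2\elem(M\con w)$, and
\[\delta_M(e)\le q^2-q+q^2\delta_{M\con w}(e)\quad\text{for all } e\ne w.\]
\end{lemma}

\begin{proof}
The first bound is immediate. The line $L_0$ through $e$ and $w$ has excess at
most $q^2-q$. Every other line through $e$ lies in a unique plane containing
$L_0$, and these planes correspond to the lines of $M\con w$ through $e$.

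Let $P$ be such a plane, and let its line in $M\con w$ have $a+1$ points. Then
$|P-L_0|\le q^2a$. The set $P-L_0$ is partitioned by the sets $L-\{e\}$, where
$L\ne L_0$ is a line of $P$ through $e$, and each such $L$ satisfies
$|L|-1\le a$. If $a\le q$, then these lines have no excess. Otherwise the
excess of $L$ is at most $(1-\frac qa)(|L|-1)$, so their total excess is at most
$(1-\frac qa)q^2a=q^2(a-q)$. In both cases the total is at most $q^2$ times the
excess of the corresponding line of $M\con w$. Summing over $P$ gives the result.
\end{proof}

\section{Extended lines}

A set $R\subseteq E(M)$ is a \emph{spanning geometry} of $M$ if
$M|R\cong\PG(r(M)-1,q)$; by a flat of $R$ we mean a flat of $M|R$. Suppose that
flats $F_1$ and $F_2$ of $R$ both span an element $x$. By submodularity in $M$
and modularity in $M|R$,
\[r_M((F_1\cap F_2)\cup\{x\})\le r_M(F_1)+r_M(F_2)-r_M(F_1\cup F_2)
=r_M(F_1\cap F_2),\]
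so $F_1\cap F_2$ spans $x$. Hence there is a flat $L_x$ of $R$ that spans $x$
and is contained in every flat of $R$ that spans $x$. The next lemma is
essentially [\ref{source}, Lemma~3.2].

\begin{lemma}\label{online}
Let $M\in\EX(U_{2,q^2+q+1})$ be simple, with a spanning geometry $R$. If
$x\in E(M)-R$, then $L_x$ is a line of $R$, and $\elem((M\con x)|P)=q^2+1$ for
each plane $P$ of $R$ containing $L_x$.
\end{lemma}

\begin{proof}
As $M$ is simple, $r_M(L_x)\ge 2$. Suppose that $L_x$ contains a plane $P'$ of
$R$, and let $B$ be a set that extends a basis of $P'$ to a basis of $L_x$. For
distinct $a,b\in P'$, the set $B\cup\{a,b,x\}$ is independent, by the minimality
of $L_x$. So $(M\con(B\cup\{x\}))|P'\cong U_{2,q^2+q+1}$, a contradiction. Thus
$L_x$ is a line. Two distinct elements of $P$ are parallel in $M\con x$ exactly
when both are in $L_x$, which gives the second assertion.
\end{proof}

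In this setting we call the lines $L_x$, for $x\in E(M)-R$, \emph{extended}. We
need only the following simple case of the bound on long lines in
[\ref{source}, Lemma~4.1].

\begin{lemma}\label{short}
Let $M\in\EX(U_{2,q^2+q+1})$ be simple, with rank at least $4$ and a spanning
geometry $R$. If $w\in R$ is on at least two extended lines, then each line of
$M$ through $w$ has at most $q^2+1$ points.
\end{lemma}

\begin{proof}
Let $L$ be a line of $M$ through $w$, and suppose first that $L\cap R=\{w\}$.
No line of $R$ spans two elements of $L$, so the lines $L_y$, for
$y\in L-\{w\}$, are distinct and avoid $w$. Any one of them, together with $w$,
spans a plane of $R$. This plane spans $L$, and so contains all of them. Only
$q^2$ lines of the plane avoid $w$, so $|L|\le q^2+1$.

Now suppose that $L\cap R$ is a line of $R$, and that $|L|>q^2+1$. Choose
$z\in E(M)-R$ with $w\in L_z\ne L\cap R$, and let $P$ be the plane of $R$
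containing these two lines. Since $z\notin L$, the set $L$ has more than $q^2+1$
points in $M\con z$. By Lemma~\ref{online}, some $y\in L$ lies in a point of
$M\con z$ that is disjoint from $P$. So the line $K=\cl_M(\{y,z\})$ is spanned
by $P$ but is disjoint from $P$.

Let $Q$ be a rank-$4$ flat of $R$ containing $P$. In $M\con K$, the set $Q-P$
has rank at most $2$ and consists of $q^3\ge q^2+q+1$ nonloops. So two of its
elements, $a$ and $b$, are parallel in $M\con K$. The line of $R$ through $a$
and $b$ meets $P$ in an element $p$, and $p\in\cl_M(K\cup\{a\})-K$. Therefore
$a\in\cl_M(K\cup\{p\})\subseteq\cl_M(P)$, a contradiction.
\end{proof}

\section{Matchings}

A \emph{$k$-matching} is a set of $k$ extended lines whose union has rank $2k$.
Matchings give dense minors, as in [\ref{source}, Lemma~5.3]; we obtain this
directly from (\ref{krec}).

\begin{lemma}\label{lower}
Let $n\ge k\ge 0$ be integers, and let $M\in\EX(U_{2,q^2+q+1})$ be simple, with
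rank at least $n+k$ and a spanning geometry $R$. If $M$ has a $k$-matching, then
$M$ has a rank-$n$ minor with at least $f_k(n)$ points.
\end{lemma}

\begin{proof}
Let $\{L_1,\dots,L_k\}$ be a matching, let $x_i\in E(M)-R$ be spanned by $L_i$,
and let $X=\{x_1,\dots,x_k\}$. By passing to a restriction, we may take
$r(M)=n+k$ and $E(M)=R\cup X$. For $0\le i\le k$, let
\[M_i=M\con(X\cup L_1\cup\dots\cup L_i).\]
The set $X$ is independent, so $r(M_0)=n$. The matroid $M_k$ is a contraction of
$M|R$ of rank $n-k$, so $\elem(M_k)=f_0(n-k)$. By (\ref{krec}), it is enough to
show that $\elem(M_{i-1})\ge 1+q^2\elem(M_i)$ for $1\le i\le k$.

Let $Y=L_1\cup\dots\cup L_{i-1}\cup\{x_{i+1},\dots,x_k\}$. This set is skew to
$L_i$, and $M_{i-1}$ agrees with $M\con(Y\cup\{x_i\})$ apart from loops. So
$L_i$ spans a point of $M_{i-1}$, and this point is on exactly $\elem(M_i)$
lines. Each of these lines is spanned by $L_i\cup\{a\}$ for some
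$a\in R-\cl_M(Y\cup L_i)$. The plane $P$ of $R$ spanned by $L_i\cup\{a\}$ is
skew to $Y$, so $M_{i-1}|P=(M\con x_i)|P$. By Lemma~\ref{online}, each of the
lines therefore has at least $q^2+1$ points, as required.
\end{proof}

\section{The spanning case}

We now show that, in the absence of a large matching, both the number of points
and the rank of the set of rich elements are small. The idea of extending a
matching through an element of high degree is taken from~[\ref{sqf}].

\begin{lemma}\label{upper}
For each integer $k\ge 0$ there is an integer $s_k\ge 4$ with the following
property. If $M\in\EX(U_{2,q^2+q+1})$ is simple, with rank at least $s_k$, a
spanning geometry $R$, and no $(k+1)$-matching, then
\begin{itemize}
\item $M$ is not $k$-overfull, and
\item the set of $k$-rich elements of $M$ has rank less than $s_k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k=0$, then $E(M)=R$, and we may take $s_0=4$. Let $k\ge 1$ and $d=f_0(2k)$.
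Inductively, choose $s_k>\max(s_{k-1},2d^2)$ so that
\[f_k(r)\ge f_0(r)+(q^2+q)d^2\quad\text{for all } r\ge s_k.\]

Suppose first that each element of $R$ is on at most $d$ extended lines. A
maximal matching spans a flat of $R$ that has at most $d$ elements and meets
every extended line. So there are at most $d^2$ extended lines. Each spans at
most $q^2+q$ elements, so $|E(M)-R|\le(q^2+q)d^2$, and $M$ is not $k$-overfull.
Let $W$ be the flat of $M$ spanned by the extended lines; thus
$E(M)-R\subseteq W$ and $r_M(W)<s_k$. A line of $M$ with positive excess either
has two elements outside $R$ or is the closure of an extended line, and in both
cases it lies in $W$. So $W$ contains every $k$-rich element.

Now suppose that some $w\in R$ is on more than $d$ extended lines. Let $N$ be a
simplification of $M\con w$ in which each point meeting $R$ is represented by an
element of $R$. Then $R\cap E(N)$ is a spanning geometry of $N$.

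\begin{claim}
$N$ has no $k$-matching.
\end{claim}

\begin{proof}[Proof of claim:]
For $x\in E(N)-R$, the line $L_x$ of $R$ spans, in $M\con w$, the extended line
of $N$ that spans $x$. So a $k$-matching of $N$ gives $k$ extended lines of $M$
whose union has rank $2k$ in $M\con w$. Together with $w$, they span a flat of
$R$ of rank $2k+1$. This flat contains only $d$ lines through $w$, so it fails
to contain some extended line through $w$. Adding that line gives a
$(k+1)$-matching of $M$, a contradiction.
\end{proof}

By induction, $M\con w$ is not $(k-1)$-overfull, and its set of $(k-1)$-rich
elements has rank less than $s_{k-1}$. By Lemma~\ref{short}, we may apply
Lemma~\ref{step} to $w$. With (\ref{krec}), this shows that $M$ is not
$k$-overfull, and that each $k$-rich element of $M$ other than $w$ is
$(k-1)$-rich in $M\con w$. So the set of $k$-rich elements of $M$ has rank less
than $s_{k-1}+1\le s_k$.
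\end{proof}

\section{Connectivity}

As in [\ref{sqf}], a matroid $M$ is \emph{weakly round} if $E(M)$ is not the
union of a set of rank at most $r(M)-1$ and a set of rank at most $r(M)-2$. This
property is preserved by contraction, since such a cover of $M\con C$ gives one
of $M$ when $C$ is added to both sets.

The two lemmas of this section are versions of
[\ref{source}, Lemmas~7.3 and~8.1]. In both we set $\mu=q-\frac14$, so that
$q-1<\mu<q$ and $\mu^{-1}+\mu^{-2}<1$.

\begin{lemma}\label{round}
Let $\cM$ be a base-$q$ exponentially dense minor-closed class. If
$h_{\cM}(r)>f_k(r)$ for infinitely many $r$, then there is no bound on the rank
of the weakly round $k$-overfull matroids in $\cM$.
\end{lemma}

\begin{proof}
Take $r$ with $h_{\cM}(r)>f_k(r)>0$. Among the matroids in $\cM$ of rank at most
$r$, let $M$ maximize $\elem(M)\mu^{-r(M)}$. Sets of rank at most $r(M)-1$ and
$r(M)-2$ have at most $\mu^{-1}\elem(M)$ and $\mu^{-2}\elem(M)$ points
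respectively, so $M$ is weakly round. By the choice of $M$ and (\ref{rankrec}),
\[\elem(M)>\mu^{r(M)-r}f_k(r)\ge q^{r(M)-r}f_k(r)\ge f_k(r(M)),\]
so $M$ is $k$-overfull. Finally, $h_{\cM}(r(M))\ge\elem(M)>\mu^{-r}f_k(r)$, so
$r(M)$ tends to infinity with $r$.
\end{proof}

\begin{lemma}\label{project}
Let $\cM$ be a base-$q$ exponentially dense minor-closed class, and let $n\ge 2$
be an integer. The following holds for every weakly round $M\in\cM$ of
sufficiently large rank with $\elem(M)\ge f_0(r(M))$. If $T\subseteq E(M)$ and
$r_M(T)<n$, then $M$ has an independent set $C$, skew to $T$, such that
$M\con C$ has rank $n$ and has a spanning geometry.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{grt} to $\cN=\cM\cap\EX(\PG(n-1,q))$. If $\cN$ is
exponentially dense, then its base is at most $q$, as $\cN\subseteq\cM$, and is
not $q$, as $\PG(n-1,q)\notin\cN$. So in every case there is a constant $\alpha$
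with $h_{\cN}(r)\le\alpha\mu^r$ for all $r$.

Let $r=r(M)$, let $\{b_1,\dots,b_p\}$ be a basis of $M\con T$, and let
$B_i=\{b_1,\dots,b_i\}$ and $H_i=\cl_M(T\cup B_i)$ for $0\le i\le p$. Each
$e\in H_i-H_{i-1}$ lies in the flat $\cl_M(B_{i-1}\cup\{e\})$, which is skew to
$T$. For fixed $i$, distinct flats of this form give distinct points of
$(M|H_i)\con B_{i-1}$, a matroid of rank at most $n$. Hence $E(M)$ is covered by
$\cl_M(T)$ and at most $rh_{\cM}(n)$ flats that are skew to $T$. When $r$ is
large,
\[\elem(M)\ge f_0(r)>h_{\cM}(n)(1+r\alpha\mu^r),\]
so the restriction of $M$ to one of these flats has a $\PG(n-1,q)$-minor.

There is thus an independent set $C$, skew to $T$, such that
$(M\con C)|R\cong\PG(n-1,q)$ for some set $R$. Take $C$ maximal. If
$r(M\con C)>n$, then, as $M\con C$ is weakly round, it has an element $e$
spanned by neither $R$ nor $T$, and $C\cup\{e\}$ contradicts maximality. So
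$r(M\con C)=n$.
\end{proof}

\section{The main theorems}

Theorems~\ref{mainA} and~\ref{mainB} are both contained in the following
statement.

\begin{theorem}
If $\cM\subseteq\EX(U_{2,q^2+q+1})$ is a base-$q$ exponentially dense
minor-closed class, then, for some integer $k\ge 0$, we have
$h_{\cM}(n)=f_k(n)$ for all but finitely many $n$. If $U_{2,q^2+1}\notin\cM$,
then $k=0$.
\end{theorem}

\begin{proof}
Let $k\ge 0$ be least such that $h_{\cM}(m)<f_{k+1}(m)$ for some $m\ge k+1$, and
fix such an $m$. This $k$ exists because $h_{\cM}(m)/q^m$ is bounded, while
$f_{k+1}(m)/q^m$ tends to $q^{k+1}/(q-1)$ as $m$ grows. We have
$h_{\cM}(n)\ge f_k(n)$ for all $n\ge k$: for $k\ge 1$ this is the minimality of
$k$, and for $k=0$ it holds since $\PG(n-1,q)\in\cM$. If
$U_{2,q^2+1}\notin\cM$, then $h_{\cM}(2)\le q^2<f_1(2)$, so $k=0$.

It remains to show that $h_{\cM}(n)\le f_k(n)$ for all large $n$. Write
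\emph{overfull} and \emph{rich} for $k$-overfull and $k$-rich, and let
$s=\max(s_k,m+k+1)$.

\begin{claim}\label{spanning}
If $N\in\cM$ has rank at least $s$ and has a spanning geometry, then $N$ is not
overfull, and its set of rich elements has rank less than $s$.
\end{claim}

\begin{proof}[Proof of claim:]
We may take $N$ to be simple. By Lemma~\ref{lower} and the choice of $m$, it has
no $(k+1)$-matching, so Lemma~\ref{upper} applies.
\end{proof}

For $j\ge 0$, let $\cM_j$ be the set of weakly round overfull matroids in $\cM$
that have an independent set of $j$ rich elements.

\begin{claim}\label{grow}
If the matroids in $\cM_j$ have unbounded rank, then $j<s$, and the matroids in
$\cM_{j+1}$ have unbounded rank.
\end{claim}

\begin{proof}[Proof of claim:]
Let $n>\max(s,j(c_k+2))$ be an integer. Choose $M\in\cM_j$ with rank large
enough that $f_k(r(M))\ge f_0(r(M))$ and Lemma~\ref{project} applies. Let $I$ be
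an independent set of $j$ rich elements of $M$. By Lemma~\ref{rich}(ii), there
is a set $T\supseteq I$ of rank less than $n$ such that each element of $I$ is
rich in $M|T$. Let $C$ be the set given by Lemma~\ref{project}.

For each $C'\subseteq C$, the matroid $M\con C'$ is weakly round and has $M|T$
as a restriction, so $I$ is an independent set of rich elements of $M\con C'$.
Applying \ref{spanning} to $M\con C$, we see that $j<s$ and that $M\con C$ is
not overfull.

Now let $C'\subseteq C$ be maximal such that $M\con C'$ is overfull, and let
$e\in C-C'$. By Lemma~\ref{rich}(i), $e$ is rich in $M\con C'$. Since $C$ is
independent and skew to $T$, the set $I\cup\{e\}$ is a $(j+1)$-element
independent set of $M\con C'$. So $M\con C'\in\cM_{j+1}$. This matroid has rank
greater than $n$, and $n$ can be taken arbitrarily large.
\end{proof}

If $h_{\cM}(n)>f_k(n)$ for infinitely many $n$, then the matroids in $\cM_0$
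have unbounded rank, by Lemma~\ref{round}. Induction using \ref{grow} then gives
$j<s$ for every $j\ge 0$, which is absurd.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{line}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{source}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
arXiv:1110.6668.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
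arXiv:1210.4522.

\item\label{densest}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017), 6751--6776.

\item\label{gw}
J. Geelen, G. Whittle,
Cliques in dense $\GF(q)$-representable matroids,
J. Combin. Theory Ser. B 87 (2003), 264--269.

\item\label{sqf}
P. Nelson,
Growth rate functions of dense classes of representable matroids,
arXiv:1105.4162.

\item\label{denser}
P. Nelson,
Matroids denser than a projective geometry,
arXiv:1409.0779.

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York (2011).
\end{list}
\end{document}
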